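\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\FB}{FB}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{On the resolution of surface singularities by F-blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14E15, 14J17, 14G17, 13A35}

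\begin{abstract}
The $e$-th F-blowup of a variety $X$ of characteristic $p$ is its blow-up at the module $\cO_X^{1/p^e}$. Yasuda asked whether repeating this operation resolves singularities, and the answer is known to be positive for curves and for rational surface singularities. We prove that iterated normalized F-blowups resolve every surface, whatever the exponents, and that it is enough to normalize once. The main step holds in all dimensions: along any sequence of F-blowups, the center of a divisorial valuation eventually becomes a regular point. We also give a criterion for an F-blowup to be normal. It implies that surfaces with a $\Gm$-action are resolved by F-blowups with no normalization at all.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a variety over an algebraically closed field $k$ of characteristic $p>0$. By a theorem of Kunz~\cite{Ku}, the sheaf $\cO_X^{1/p^e}$, $e\geq1$, is locally free exactly on the smooth locus of $X$. Yasuda~\cite{Ya} introduced the \emph{$e$-th F-blowup} $\FB_e(X)\to X$ as the universal modification that makes this sheaf locally free modulo torsion. It involves no choice of center and it commutes with smooth morphisms. For large $e$ it is the normalization of a curve~\cite{Ya}, the $G$-Hilbert scheme of a tame quotient singularity~\cite{TY,Ya}, and the minimal resolution of an F-regular surface singularity~\cite{Ha1}. However, there are rational double points all of whose F-blowups are singular~\cite{HS,HSY}, so one step does not suffice in general. Yasuda~\cite[Question~1.4]{Ya} asked whether an iteration
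\[
\FB_{e_1}(X),\quad \FB_{e_2}(\FB_{e_1}(X)),\quad \dots
\]
leads to a smooth variety. This is the Frobenius counterpart of the question of Semple and Nash about the blow-up at the module of differentials. For that operation, combined with normalization, Hironaka~\cite{Hi} and Spivakovsky~\cite{Sp} obtained a positive answer for surfaces in characteristic zero, and there are counterexamples from dimension four on~\cite{CDLL}.

Yasuda answered his question for curves. Hara, Sawada and Yasuda~\cite[Corollary~3.3]{HSY} answered it for rational surface singularities, and the F-blowups of simple elliptic singularities are described in~\cite{HSY,Ha2}. We are not aware of a result that covers general surface singularities. Our main result is the analogue of Spivakovsky's theorem for F-blowups (Theorem~\ref{th:main}):

\begin{introthm}\label{i:main}
Let $X$ be a surface, not necessarily normal, and let $e_1,e_2,\dots$ be any positive integers.
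\begin{enumerate}
\item Put $X_0=X$ and let $X_n$ be the normalization of $\FB_{e_n}(X_{n-1})$. Then $X_n$ is smooth for $n\gg0$.
\item Put $Z_0=X$ and $Z_n=\FB_{e_n}(Z_{n-1})$. For $n\gg0$, the normalization of $Z_n$ has only rational singularities, and it is resolved by finitely many further F-blowups with arbitrary exponents.
\end{enumerate}
\end{introthm}

Thus every surface is resolved by F-blowups and a single normalization. The argument of~\cite{HSY} counts exceptional curves, and it depends on two features of a rational singularity:
\begin{itemize}
\item its F-blowups are dominated by its minimal resolution,
\item its F-blowups are normal.
\end{itemize}
Both already fail for simple elliptic singularities~\cite{HSY}. In place of the first one we use the following statement, in which the dimension is arbitrary (Theorem~\ref{th:val}):

\begin{introthm}\label{i:val}
Let $X=X_0\leftarrow X_1\leftarrow\cdots$ be proper birational morphisms of varieties. Suppose that for infinitely many $n$ the morphism $X_{n+1}\to X_n$ factors through an F-blowup of $X_n$. Then the center on $X_n$ of any given divisorial valuation of $X$ is a regular point for $n\gg0$.
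\end{introthm}

For surfaces, Theorem~\ref{i:val} reduces the problem to singularities that birationally dominate a smooth surface. The plan of making such a reduction is due to Hironaka~\cite{Hi}, who carried it out for Nash blow-ups. Our proof works instead with Frobenius splittings on the union of the local rings along the valuation.

We then study when the remaining normalization can be replaced by an F-blowup. We call the conductor of a surface \emph{unfolded} if, on the normalization, it is supported on isolated points and on curves that meet like coordinate axes, and if no two branches through the same point are glued to each other (Definition~\ref{def:unf}). This holds, for instance, when the singularities are isolated. We prove (Theorem~\ref{th:normal}):

\begin{introthm}\label{i:normal}
Let $X$ be a surface with unfolded conductor whose normalization has only rational singularities. Then $\FB_e(X)$ is normal for $e\gg0$.
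\end{introthm}

Together, Theorems~\ref{i:val} and~\ref{i:normal} answer Yasuda's question in its original form for a class that contains all weighted homogeneous surfaces, of any geometric genus, and all non-normal toric surfaces (Corollary~\ref{cor:Gm}):

\begin{introcor}
Every surface with a non-trivial $\Gm$-action is resolved by a finite sequence of F-blowups, without normalization.
\end{introcor}

We do not prove that the one normalization in Theorem~\ref{i:main}(2) can be omitted for an arbitrary surface, and this form of the question remains open. Example~\ref{ex:fold} shows the difficulty: it is a normal surface on all of whose F-blowups the conductor fails to be unfolded.

The article is arranged as follows. In \S\ref{s:pre} we collect the facts we need on blow-ups at modules and on rational singularities. In \S\ref{s:val} we prove Theorem~\ref{i:val}, in \S\ref{s:res} Theorem~\ref{i:main}, and in \S\ref{s:normal} Theorem~\ref{i:normal}. Applications to torus actions, and the example, are in \S\ref{s:app}.

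\section{Preliminaries}\label{s:pre}
This section fixes notation and states the known results that enter the proofs.

\subsection{Setting and notation}
A variety is an integral separated scheme of finite type over $k$, and a surface is a variety of dimension two. For a variety $X$ we write $d$ for its dimension, $K$ for its function field and $\overline X$ for its normalization. The letter $q$ denotes $p^e$ with $e\geq1$, so $[K^{1/q}:K]=q^d$.

For a domain $R$, we write $R^{1/q}$ for the ring of $q$-th roots and $R^q$ for the subring of $q$-th powers. For an ideal $I$, the ideal generated by the $q$-th powers of its elements is $I^{[q]}$. If $R$ is a subring of a field and $M$ is a subset of a vector space over that field, then $RM$ is the $R$-module generated by $M$.

A \emph{divisorial valuation ring} of $X$ is a ring $V=\cO_{Y,E}$, where $Y\to X$ is proper and birational, $Y$ is normal and $E$ is a prime divisor. The $V$-module $V^{1/q}$ is finite, and the residue field of $V$ is finitely generated over $k$.

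\subsection{Blow-ups at modules and F-blowups}
Let $M$ be a torsion-free coherent sheaf of rank $r$ on $X$. Its \emph{norm} $\|M\|$ is the fractional ideal given by the image of $\bigwedge^rM$ in $\bigwedge^r(M\otimes K)\cong K$. The \emph{blow-up at $M$}, denoted $\Bl_M(X)$, is the blow-up of $\|M\|$. For a birational morphism $f\colon Y\to X$ we write $\cO_YM$ for $f^*M$ modulo torsion.

\begin{theorem}[{\cite[Theorem~3.3]{Vi}}]\label{th:univ}
The sheaf $\cO_YM$ is locally free if and only if $f$ factors through $\Bl_M(X)$.
\end{theorem}

The $e$-th F-blowup $\FB_e(X)$ is the blow-up at $\cO_X^{1/q}$. A local ring $R$ of a variety is regular if and only if $R^{1/q}$ is free over $R$~\cite{Ku}. Hence $\FB_e(X)\to X$ is an isomorphism exactly over the smooth locus. F-blowups commute with smooth base change~\cite[Proposition~1.2]{Ya}, so an action of a torus on $X$ lifts to $\FB_e(X)$.

\subsection{Two facts on local rings}
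The first fact underlies the proof by Hochster and Huneke~\cite{HH} that strongly F-regular rings are normal.

\begin{lemma}\label{lem:kappa}
Let $(A,\fm)$ be a local domain with fraction field $K$, not necessarily Noetherian. Let $P\subset K^{1/q}$ be a free $A$-submodule of rank $q^d$ and let $s\in P\setminus\fm P$. There is a $K$-linear map $\kappa\colon K^{1/q}\to K$ with $\kappa(s)=1$ and $\kappa(P)\subset A$. In particular, if $z\in K$ and $zs\in P$, then $z\in A$.
\end{lemma}
\begin{proof}
One of the coordinates of $s$ in a basis of $P$ is a unit. Divide the corresponding coordinate function by this unit to get $\kappa$. Then $z=\kappa(zs)$.
\end{proof}

\begin{lemma}[Chevalley~\cite{Ch}]\label{lem:chev}
Let $(B,\fm)$ be a complete Noetherian local ring and let $J_1\supset J_2\supset\cdots$ be ideals with zero intersection. For every $j$ we have $J_i\subset\fm^j$ for $i\gg0$.
\end{lemma}

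\subsection{Rational singularities}
Every surface has a resolution~\cite{Li2}. Let $B$ be the local ring of a normal surface at a closed point. It is \emph{rational} if $H^1(Y,\cO_Y)=0$ for one, equivalently every, resolution $Y\to\Spec B$. Regular local rings count as rational.

\begin{theorem}[{Lipman~\cite[Propositions~1.2 and~8.1]{Li1}}]\label{th:lip}
Suppose that $B$ is rational.
\begin{enumerate}
\item If the local ring of a normal surface at a closed point birationally dominates $B$, then it is rational.
\item The blow-up of $\Spec B$ at a non-zero integrally closed ideal is normal.
\end{enumerate}
\end{theorem}

\section{F-blowups along a divisorial valuation}\label{s:val}
The aim of this section is Theorem~\ref{th:val}. We first show that Frobenius is flat on the union of the local rings along the valuation, and then that this union is one of its terms.

\begin{definition}
Consider proper birational morphisms of varieties $X=X_0\leftarrow X_1\leftarrow\cdots$. An index $n$ is a \emph{Frobenius step} if $X_{n+1}\to X_n$ factors through $\FB_e(X_n)$ for some $e\geq1$. The sequence is an \emph{F-tower} if it has infinitely many Frobenius steps.
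\end{definition}

Fix an F-tower and a divisorial valuation ring $(V,\fm_V)$ of $X$, with valuation $v$. Let $R_n$ be the local ring of $X_n$ at the center of $V$, and put
\[
A=\bigcup_n R_n,\qquad \fm=A\cap\fm_V .
\]
Then $(A,\fm)$ is a local domain, and all the inclusions $R_n\subset R_{n+1}\subset A\subset V$ are local.

The exponents in an F-tower may be unbounded. The next lemma brings each of them down to one.

\begin{lemma}\label{lem:desc}
Let $n$ be a Frobenius step such that $VR_n^{1/p}=VR_{n+1}^{1/p}$. Let $s_1,\dots,s_r\in R_n^{1/p}$ be a basis of this $V$-module, where $r=p^d$. Then $R_n^{1/p}\subset\bigoplus_iR_{n+1}s_i$.
\end{lemma}
\begin{proof}
Write $R=R_n$, $(R',\fm')=R_{n+1}$ and $L=VR^{1/p}$. By Theorem~\ref{th:univ} there is $q$ such that $P=R'R^{1/q}$ is a free $R'$-module of rank $q^d$. The module $P$ is also a ring, and $\fm'P$ is a proper ideal of it, so $1\notin\fm'P$. Take $\kappa$ as in Lemma~\ref{lem:kappa} with $s=1$, and define
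\[
\rho\colon K^{1/q}\to K^{1/p},\qquad \rho(z)=\kappa(z^p)^{1/p}.
\]
This map is $K^{1/p}$-linear and $\rho(1)=1$, so it is the identity on $K^{1/p}$. If $z\in R^{1/q}$, then $z^p\in P$ and $\rho(z)\in R'^{1/p}$. Hence
\[
\rho(P)\subset VR'^{1/p}=L .
\]

Suppose that $\sum a_is_i\in\fm'P$ with $a_i\in R'$. Applying $\rho$ gives $\sum a_is_i\in\fm_VL$, so every $a_i$ lies in $\fm_V\cap R'=\fm'$. Thus the $s_i$ are linearly independent in $P/\fm'P$, and they are part of a basis of $P$. They span $K^{1/p}$ over $K$, and therefore $P\cap K^{1/p}=\bigoplus_iR's_i$. The left side contains $R^{1/p}$.
\end{proof}

\begin{proposition}\label{prop:free}
The $A$-module $A^{1/q}$ is free of rank $q^d$ for every $q$.
\end{proposition}
\begin{proof}
The modules $VR_n^{1/p}$ form an increasing chain in the finite $V$-module $V^{1/p}$, so the chain is constant from some index $n_0$ on. Its last term is free of rank $p^d$ and is generated by $R_{n_0}^{1/p}$, so it has a basis $s_1,\dots,s_r$ in $R_{n_0}^{1/p}$. By Lemma~\ref{lem:desc}, we have $R_n^{1/p}\subset\bigoplus_iAs_i$ for every Frobenius step $n\geq n_0$. There are infinitely many of these, whence $A^{1/p}=\bigoplus_iAs_i$. The case of general $q$ follows by induction on $e$.
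\end{proof}

Kunz's theorem does not apply yet, because we do not know that $A$ is Noetherian. This is the content of the next proof.

\begin{theorem}\label{th:val}
For $n\gg0$ we have $R_n=A$, and this ring is regular.
\end{theorem}
\begin{proof}
\emph{Step 1: $A$ is normal.} Let $z\in K$ be integral over $A$. Choose $0\neq c\in A$ with $cA[z]\subset A$, and choose $q>v(c)$. Extend $v$ to $K^{1/q}$. The elements of $\fm A^{1/q}$ have value at least $1$, so $c^{1/q}\notin\fm A^{1/q}$. Moreover $zc^{1/q}=(z^qc)^{1/q}\in A^{1/q}$. Proposition~\ref{prop:free} and Lemma~\ref{lem:kappa} give $z\in A$.

Let $B_n$ be the local ring of $\overline{X_n}$ at the center of $V$. It follows that $A$ dominates $B_n$ and that $A=\bigcup_nB_n$.

\emph{Step 2: the rings $A/\fm^{[q]}$.} The residue field $F$ of $A$ is a subfield of the residue field of $V$, so it is finitely generated over $k$. Let $t$ be its transcendence degree and put $h=d-t$. The ring $A^{1/q}/\fm A^{1/q}$ has dimension $q^d$ over $F$, and its residue field $F^{1/q}$ has dimension $q^t$. This ring is isomorphic to $A/\fm^{[q]}$, which is therefore Artinian of length $q^h$. Since $\fm^{[p]}\subset\fm^2$, the space $\fm/\fm^2$ is finite dimensional.

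Choose $n$ so large that $(B,\fn)=B_n$ has residue field $F$ and that $\fn$ spans $\fm/\fm^2$. Then $\dim B=h$, and $B\to A/\fm^{[q]}$ is surjective for every $q$. Its kernel $J_q$ decreases with $q$ and satisfies
\begin{equation}\label{eq:J}
\fn^{[q]}\subset J_q,\qquad B/J_q\cong A/\fm^{[q]},\qquad \operatorname{length}(B/J_q)=q^h .
\end{equation}

\emph{Step 3: $A=B$.} As $B$ is an excellent normal local ring, its completion $\widehat B$ is a domain of dimension $h$. Let $J=\bigcap_qJ_q\widehat B$, and let $\mu$ be the number of generators of $\fn$, so that $\fn^{\mu q}\subset\fn^{[q]}$. If $J\neq0$, then $\dim\widehat B/J\leq h-1$, and~\eqref{eq:J} gives
\[
q^h\leq\operatorname{length}\bigl(\widehat B/(J+\fn^{\mu q}\widehat B)\bigr)=O(q^{h-1}),
\]
which is impossible. Hence $J=0$. By Lemma~\ref{lem:chev}, each power of $\fn$ contains some $J_q$.

Write an element of $A$ as $a/b$ with $a,b\in B$. Then $a\in bA$, and the isomorphism in~\eqref{eq:J} shows that $a\in bB+J_q$ for all $q$. Thus $a\in\bigcap_j(bB+\fn^j)=bB$. So $A=B$.

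In particular $A$ is a local ring of a variety, and it is regular by Proposition~\ref{prop:free} and Kunz's theorem. It is the localization of a finitely generated $k$-algebra, which lies in $R_n$ for $n\gg0$. Since $A$ dominates $R_n$, we conclude that $R_n=A$.
\end{proof}

In dimension two, finitely many valuations control the whole tower.

\begin{corollary}\label{cor:sand}
Let $(X_n)$ be an F-tower over a surface $X$ and let $Y\to X$ be a resolution. For $n\gg0$, the birational map $\overline{X_n}\dashrightarrow Y$ is a morphism near every point that lies over a singular point of $X_n$. In particular, $\overline{X_n}$ has only rational singularities.
\end{corollary}
\begin{proof}
Only finitely many curves $E\subset Y$ are contracted in $X$. By Theorem~\ref{th:val}, for $n\gg0$ the centers on $X_n$ of all the rings $\cO_{Y,E}$ are regular points.

Suppose that the map is not defined at a closed point $x\in\overline{X_n}$, and let $\Gamma\subset\overline{X_n}\times_XY$ be the closure of its graph. By Zariski's main theorem, the fiber of $\Gamma$ over $x$ contains a curve $\{x\}\times E$. The curve $E\subset Y$ is contracted in $X$. The projection $\Gamma\to Y$ is an isomorphism over the generic point of $E$, so $x$ is the center of $\cO_{Y,E}$ on $\overline{X_n}$. Hence $x$ lies over a regular point of $X_n$. The last assertion follows from Theorem~\ref{th:lip}(1).
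\end{proof}

\section{Resolution of surfaces}\label{s:res}
We now combine Corollary~\ref{cor:sand} with the theory of modules on rational singularities. In the next definition and the two lemmas after it, $B$ is a rational local ring and $N$ is a finitely generated torsion-free $B$-module of rank $r$.

\begin{definition}
The module $N$ is \emph{complete} if there is a resolution $Y\to\Spec B$ such that $\cO_YN$ is locally free and $H^0(Y,\cO_YN)=N$.
\end{definition}

The first lemma is due to Artin and Verdier~\cite{AV}.

\begin{lemma}\label{lem:AV}
If $N$ is reflexive, then $\cO_YN$ is locally free and $H^0(Y,\cO_YN)=N$ for every resolution $Y\to\Spec B$.
\end{lemma}
\begin{proof}
The sheaf $\cN=\cO_YN$ is globally generated and the fibers have dimension at most one, so $H^1(Y,\cN)=0$. The double dual $\cN^{\vee\vee}$ is locally free. Its global sections restrict to sections of $N$ on the punctured spectrum, so they lie in $N$. Thus $\cN^{\vee\vee}/\cN$ has no global sections. It has finite support, so it vanishes.
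\end{proof}

The second lemma proves normality by identifying the norm with the sections of the determinant bundle. This method was used for reflexive modules on rational singularities in~\cite[Lemma~1.8]{Ha1}, \cite{HSY} and~\cite{GI}, and for special modules on Gorenstein singularities in~\cite{Ro}. We need it for modules that are not reflexive.

\begin{lemma}\label{lem:complete}
If $N$ is complete, then $\Bl_N(\Spec B)$ is normal.
\end{lemma}
\begin{proof}
Let $Y$ be as in the definition and put $\cN=\cO_YN$. Take general $k$-linear combinations $n_1,\dots,n_{r-1}$ of generators of $N$. They are linearly independent at every point of the closed fiber, because that fiber has dimension at most one. By properness they are independent everywhere on $Y$. We get an exact sequence
\[
0\to\cO_Y^{r-1}\to\cN\to\det\cN\to0,
\]
in which the last map is $n\mapsto n_1\wedge\dots\wedge n_{r-1}\wedge n$. Since $H^1(Y,\cO_Y)=0$ and $H^0(Y,\cN)=N$, it follows that $\|N\|=H^0(Y,\det\cN)$. The sections of an invertible sheaf on the normal scheme $Y$ form an integrally closed fractional ideal. After multiplying it by an element of $B$, we may apply Theorem~\ref{th:lip}(2).
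\end{proof}

\begin{proposition}[{\cite[Proposition~3.2 and Corollary~3.3]{HSY}}]\label{prop:rat}
Let $X$ be a normal surface with rational singularities, and let $s$ be the number of exceptional curves on its minimal resolution $Y$. Then every F-blowup of $X$ is normal with rational singularities, and any $s$ successive F-blowups of $X$ give $Y$.
\end{proposition}
\begin{proof}
The sheaf $\cO_X^{1/q}$ is reflexive. By Lemmas~\ref{lem:AV} and~\ref{lem:complete}, the surface $\FB_e(X)$ is normal and is dominated by $Y$, which is then its minimal resolution. Its singularities are rational by Theorem~\ref{th:lip}(1). If $X$ is singular, the morphism $\FB_e(X)\to X$ is not an isomorphism, so it contracts a curve. Hence $Y\to\FB_e(X)$ contracts fewer than $s$ curves, and we conclude by induction.
\end{proof}

\begin{theorem}\label{th:main}
Let $X$ be a surface and let $e_1,e_2,\dots$ be positive integers. Put $X_0=Z_0=X$ and
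\[
X_n=\overline{\FB_{e_n}(X_{n-1})},\qquad Z_n=\FB_{e_n}(Z_{n-1}).
\]
For $n\gg0$, the surface $X_n$ is smooth. Moreover, for $n\gg0$ the surface $\overline{Z_n}$ has only rational singularities, and every sufficiently long sequence of F-blowups of $\overline{Z_n}$ resolves it.
\end{theorem}
\begin{proof}
Both $(X_n)$ and $(Z_n)$ are F-towers. By Corollary~\ref{cor:sand}, the surfaces $X_n$ and $\overline{Z_n}$ have only rational singularities for $n\gg0$. Proposition~\ref{prop:rat} applies to both of them.
\end{proof}

\section{Normality of the F-blowup}\label{s:normal}
In this section we look for an F-blowup that does the work of the normalization. We show that, for large $e$, the F-blowup is the blow-up of $\overline X$ at a certain module, and we give a condition under which that module is complete.

The first result holds in any dimension. Its proof refines the length estimate by which Yasuda separated analytic branches~\cite[Proposition~1.2(2)]{Ya}.

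\begin{proposition}\label{prop:fact}
Let $X$ be a variety. For $e\gg0$, the morphism $\FB_e(X)\to X$ factors through $\overline X$, and $\FB_e(X)$ is the blow-up of $\overline X$ at the module $N_q=\cO_{\overline X}\,\cO_X^{1/q}$.
\end{proposition}
\begin{proof}
We may assume that $X=\Spec R$ and that $R$ is not normal. Choose $0\neq c\in R$ with $c\overline R\subset R$. By Noether normalization, $R/cR$ is generated by some number $\mu$ of elements over a polynomial ring in $d-1$ variables. Hence $R^{1/q}/c^{1/q}R^{1/q}$ is generated over $R$ by $\mu q^{d-1}$ elements.

Let $q>\mu$ and let $(R',\fm')$ be a local ring of $\FB_e(X)$. The $R'$-module $P=R'R^{1/q}$ is free of rank $q^d$, while $P/c^{1/q}P$ has fewer than $q^d$ generators. Therefore $c^{1/q}\notin\fm'P$. For $z\in\overline R$ we have $zc^{1/q}=(z^qc)^{1/q}\in P$, and Lemma~\ref{lem:kappa} gives $z\in R'$. This is the first assertion. The second follows from Theorem~\ref{th:univ}.
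\end{proof}

From now on $X$ is a surface. Let $\fc\subset\cO_{\overline X}$ be the conductor, and let $C\subset\overline X$ be the reduced union of the one-dimensional components of its zero set. For a closed point $x\in\overline X$, let $R$ be the local ring of $X$ at the image of $x$, and put
\[
(B,\fm)=\widehat{\cO}_{\overline X,x},\qquad A=\text{the image of }\widehat R\text{ in }B .
\]
Then $B$ is a normal domain, finite over $A$, and $\fc B\subset A$. Let $\fp_1,\dots,\fp_m$, with $m\geq0$, be the height one primes of $B$ that contain $\fc B$. They are the formal branches of $C$ at $x$.

\begin{definition}\label{def:unf}
The conductor of $X$ is \emph{unfolded} if the following hold at every closed point $x\in C$:
\begin{enumerate}
\item[(a)] $B/\bigcap_i\fp_i\cong k[[t_1,\dots,t_m]]/(t_it_l: i\neq l)$;
\item[(b)] the primes $\fp_1\cap A,\dots,\fp_m\cap A$ are distinct.
\end{enumerate}
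\end{definition}

The definition puts no restriction on the thickness of the conductor, on its embedded points, or on the degree of $C$ over its image.

\begin{proposition}\label{prop:complete}
Suppose that $\overline X$ has only rational singularities and that the conductor of $X$ is unfolded. For $q\gg0$, the stalk of $N_q$ at every closed point of $\overline X$ is complete.
\end{proposition}
\begin{proof}
Fix $x$, and let $N$ be the stalk of $N_q$ at $x$. Take a resolution $Y\to\Spec\cO_{\overline X,x}$ on which $\cO_YN$ is locally free. We have
\[
N\subset H^0(Y,\cO_YN)\subset\cO_{\overline X,x}^{1/q},
\]
and we must show that the first inclusion is an equality. This can be checked after the faithfully flat base change to $B$. It turns the outer terms into $BA^{1/q}$ and $B^{1/q}$. By the valuative criterion of properness, it turns the middle term into a submodule of $VA^{1/q}$, for every valuation ring $V\supset B$ of the fraction field of $B$. Taking $q$-th powers, we are reduced to the following claim:
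\begin{equation}\label{eq:claim}
\text{if } b\in B \text{ lies in } V^qA \text{ for all such } V, \text{ then } b\in B^qA .
\end{equation}
Let $b$ be such an element. Choose $a\geq1$, independent of $q$, such that the symbolic powers $\fq_i=\fp_i^{(a)}$ satisfy
\[
\fm^a\cap\fq_1\cap\dots\cap\fq_m\subset\fc B .
\]

\emph{Step 1: the branches.} By (a), the ring $B/\fp_i$ is a discrete valuation ring. Hence $V_i=B+\fp_iB_{\fp_i}$ is a valuation ring, and $V_i^qA\subset B^qA+\fp_i^qB_{\fp_i}$. It follows that
\begin{equation}\label{eq:branch}
b\in B^qA+\fp_i^{(q)}\qquad(1\leq i\leq m).
\end{equation}

For all but finitely many $x$, either $A=B$, or $m=1$ and $\fc B=\fp_1^{(a')}$, where $a'$ is the order of $\fc$ along a component of $C$. At all these points~\eqref{eq:claim} holds as soon as $q$ exceeds these finitely many orders. So in the rest of the proof the bound on $q$ may depend on $x$.

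\emph{Step 2: the closed point.} We show that for each $j$,
\begin{equation}\label{eq:point}
b\in A+\fm^j\qquad\text{if } q\gg0,
\end{equation}
with a bound independent of $b$. Fix a resolution of $\Spec\cO_{\overline X,x}$, independent of $q$, and let $(S,\fn)$ be the local ring at a closed point of its base change to $B$. The residue field of $S$ is $k$. By Lemma~\ref{lem:AV} and flat base change, $P=SB^{1/q}$ is a free $S$-module.

Let $V$ be a valuation ring that dominates $S$, with residue field $F$. Then
\[
VP/\fm_VVP=F\otimes_k(P/\fn P).
\]
If $W$ is the image of $A^{1/q}$ in $P/\fn P$, the image of $VA^{1/q}$ in this space is $F\otimes_kW$. The class of $b^{1/q}$ lies both in $P/\fn P$ and in $F\otimes_kW$, hence in $W$. Thus $b^{1/q}\in A^{1/q}+\fn P$. As $P\subset S^{1/q}$, we obtain $b\in A+(B\cap\fn^q)$. The ideals $B\cap\fn^q$ have zero intersection by Krull's theorem, and Lemma~\ref{lem:chev} gives~\eqref{eq:point}.

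\emph{Step 3: separating the branches.} Put $A^\circ=\bigcap_i(A+\fq_i)$, with $A^\circ=B$ if $m=0$. We check that the $A$-module $A^\circ/A$ has finite length. It is killed by $\fc B$, so its support consists at most of the maximal ideal $\fm_A$ and the primes $\fp_i\cap A$. It is also killed by each ideal
\[
\mathfrak d_i=A\cap\fm^a\cap\bigcap_{l\neq i}\fq_l,
\]
because $\mathfrak d_i\fq_i\subset\fc B\subset A$. The primes $\fp_l\cap A$ all define curves, and they are distinct by (b). So $\mathfrak d_i\not\subset\fp_i\cap A$, and only $\fm_A$ can be in the support.

The $\fm$-adic and $\fm_A$-adic topologies on $B$ agree. By the Artin--Rees lemma there is therefore $j$, independent of $q$, with $A^\circ\cap\fm^j\subset A$. For this $j$,
\begin{equation}\label{eq:AR}
A^\circ\cap(A+\fm^j)=A .
\end{equation}

\emph{Step 4: conclusion.} Take $q\geq\max(a,j)$ so large that~\eqref{eq:point} holds. By (a) there are $t_1,\dots,t_m\in\fm$ such that $B=k+t_iB+\fp_i$ and $t_i\in\fp_l$ for $l\neq i$. Hence
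\[
B^qA+\fq_i=A+t_i^qB^qA+\fq_i .
\]
By~\eqref{eq:branch} we can choose $b_i\in t_i^qB^qA$ with $b-b_i\in A+\fq_i$. Each $b_i$ lies in $\fm^j$, and in $\fq_l$ for $l\neq i$. So the element $b-\sum_ib_i$ belongs to $A^\circ$, and also to $A+\fm^j$ by~\eqref{eq:point}. It lies in $A$ by~\eqref{eq:AR}. Since all the $b_i$ are in $B^qA$, the claim~\eqref{eq:claim} follows.
\end{proof}

\begin{theorem}\label{th:normal}
Let $X$ be a surface with unfolded conductor such that $\overline X$ has only rational singularities. For $e\gg0$, the surface $\FB_e(X)$ is normal with rational singularities, and every sufficiently long sequence of further F-blowups resolves it.
\end{theorem}
\begin{proof}
For $e\gg0$ we have $\FB_e(X)=\Bl_{N_q}(\overline X)$ by Proposition~\ref{prop:fact}. This surface is normal by Proposition~\ref{prop:complete} and Lemma~\ref{lem:complete}. The remaining assertions follow from Theorem~\ref{th:lip}(1) and Proposition~\ref{prop:rat}.
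\end{proof}

\section{Applications and an example}\label{s:app}
We give two applications to varieties with a torus action, and then compute an example in which condition (b) of Definition~\ref{def:unf} fails.

\subsection{Surfaces with a $\Gm$-action}
A $\Gm$-action rules out folding, because after enough F-blowups two invariant branches through a point have weights of different signs.

\begin{corollary}\label{cor:Gm}
Let $X$ be a surface with a non-trivial $\Gm$-action, and let $(Z_n)$ be a sequence of iterated F-blowups of $X$ with arbitrary exponents. For $n\gg0$, the surface $Z_n$ satisfies the hypotheses of Theorem~\ref{th:normal}. In particular, some finite sequence of F-blowups resolves $X$.
\end{corollary}
\begin{proof}
The action lifts to $Z_n$ and to $\overline{Z_n}$. The field $K_0$ of invariant rational functions has transcendence degree one. Choose a non-constant $\phi\in K_0$, and a resolution $Y\to X$ on which $\phi$ defines a morphism to $\mathbb P^1$. By Corollary~\ref{cor:sand}, for $n\gg0$ the singularities of $\overline{Z_n}$ are rational, and one of $\phi$ and $1/\phi$ is regular at each point of the conductor curve $C\subset\overline{Z_n}$.

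Let $x\in C$ be a closed point. The components of $C$ are invariant. If $x$ is not fixed, then near $x$ the curve $C$ is the orbit of $x$, which is smooth, and (a) and (b) hold.

Suppose that $x$ is fixed. By Sumihiro's theorem~\cite{Su}, it has an invariant affine neighborhood $\Spec D$, with $D=\bigoplus_{i\in\mathbb Z}D_i$, on which $\phi$ or $1/\phi$ is regular. Then $D_0$ is a Dedekind domain with fraction field $K_0$. Let $T$ be its localization at the image of $x$, and let $s$ be a uniformizer of $T$. Let $u\in K$ be a homogeneous element whose degree is positive and generates the group of all degrees.

Each non-zero graded piece of $D\otimes_{D_0}T$ is a finite $T$-submodule of some $K_0u^i$, so it is generated by a monomial $s^lu^i$. Therefore
\[
D\otimes_{D_0}T=k[\Sigma]\otimes_{k[s]}T,
\]
where $\Sigma\subset\mathbb Z^2$ is the monoid of exponents $(l,i)$ of the monomials in this ring. The monoid $\Sigma$ is finitely generated, saturated and of rank two, and it contains $(1,0)$. It has no non-trivial units because $x$ is fixed. Hence $\widehat\cO_{\overline{Z_n},x}=k[[\Sigma]]$.

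A non-zero homogeneous prime of $D\otimes_{D_0}T$ contains a monomial. So every component of $C$ through $x$ is one of the two toric boundary curves. Their union has completed local ring $k[[t_1,t_2]]/(t_1t_2)$, where $t_1,t_2$ are the primitive monomials on the two rays of $\Sigma$. This gives (a).

Since $(1,0)$ is a non-negative combination of the two rays, the degrees of $t_1$ and $t_2$ are not both positive, not both negative and not both zero. If (b) failed, the two boundary curves would map onto the same curve of $Z_n$, and $x$ would map, from both of them, to the same point of the normalization of that curve. The weight on the cotangent line at this point would then be a positive multiple of both $\deg t_1$ and $\deg t_2$. This is impossible, so (b) holds.
\end{proof}

\subsection{Essential divisors of toric varieties}
Ch\'avez-Mart\'inez, Duarte and Yasuda~\cite{CDY} asked whether the essential divisors of a toric variety appear on its normalized F-blowup for large $e$. A four-dimensional counterexample is given in~\cite{CKY}. If one iterates, the answer becomes positive in every dimension.

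\begin{corollary}
Let $X$ be a normal toric variety, and let $(X_n)$ be a sequence of iterated normalized F-blowups of $X$. A divisor $E$ that appears on every toric resolution of $X$ appears on $X_n$ for $n\gg0$.
\end{corollary}
\begin{proof}
By Theorem~\ref{th:val}, the center of $E$ on $X_n$ lies in the smooth locus for $n\gg0$. The toric variety $X_n$ has a toric resolution that is an isomorphism over its smooth locus~\cite[Theorem~11.1.9]{CLS}. The divisor $E$ appears on this resolution, and hence on $X_n$.
\end{proof}

\subsection{A folded conductor}
The following computation uses an observation of Hara and Sawada~\cite{HS}: the F-blowups of a Frobenius sandwich of a smooth surface are all given by one module.

\begin{example}\label{ex:fold}
Let $p=2$, put $g=xy$ and $h=x^3+y^3$, and let $X=\Spec R$ with
\[
R=k[x,y,z]/(z^2+xg^2+yh^2).
\]
The singular locus is $\{g=h=z=0\}$, which is the origin, so $X$ is normal. Embed $R$ in $M=k[u,v]$ by $x=u^2$, $y=v^2$ and $z=ug+vh$. The ring $R^{1/q}$ is free over $k[x,y]^{1/q}$, which is free over $M$. Thus $R^{1/q}$ is a direct sum of copies of the rank two $R$-module $M$, and $\FB_e(X)=\Bl_M(X)$ for all $e\geq1$.

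The derivation $\delta=h\partial_u+g\partial_v$ of $M$ kills $R$, and $(w,w')\mapsto\delta(ww')$ is a non-zero alternating $R$-bilinear form on $M$. As $1,u,v,uv$ generate $M$, we find
\[
\|M\|=\delta(M)=(h,g,z).
\]
On the chart $U$ of the blow-up where $g$ generates this ideal, put $\lambda=h/g$ and $\mu=z/g$. Then $\mu^2=x+y\lambda^2$, and $U$ is the hypersurface
\[
\lambda xy=x^3+y^3,\qquad\text{where } x=\mu^2+y\lambda^2,
\]
in the affine space with coordinates $y,\lambda,\mu$. It is singular along the line $y=\mu=0$, so no F-blowup of $X$ is normal.

The chart $U$ is a purely inseparable cover of the surface $U'=\{\lambda xy=x^3+y^3\}$ with coordinates $x,y,\lambda$, so $\overline U$ is a purely inseparable cover of $\overline{U'}$. Put $t_1=x^2/y$ and $t_2=y^2/x$. Since $t_1+t_2=\lambda$ and $t_1t_2=xy$, the surface $\overline{U'}$ is the toric surface $\Spec k[t_1,x,y,t_2]$. Its two boundary curves meet at a point, and each of them maps bijectively onto the $\lambda$-axis. Therefore condition (b) fails on $\FB_e(X)$ for every $e\geq1$. Theorem~\ref{th:main} nevertheless resolves $X$ with one normalization.
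\end{example}

\begin{thebibliography}{99}
\bibitem{AV} M. Artin and J.-L. Verdier, \emph{Reflexive modules over rational double points}, Math. Ann. 270 (1985), 79--82.
\bibitem{CDLL} F. Castillo, D. Duarte, M. Leyton-\'Alvarez and A. Liendo, \emph{Nash blowup fails to resolve singularities in dimensions four and higher}, Ann. of Math. 203 (2026), 677--694.
\bibitem{CDY} E. Ch\'avez-Mart\'inez, D. Duarte and T. Yasuda, \emph{F-blowups and essential divisors for toric varieties}, arXiv:2304.13247.
\bibitem{CKY} E. Ch\'avez-Mart\'inez, Y. Kaijima and T. Yasuda, \emph{Exceptional loci of F-blowups and $G$-Hilbert schemes}, arXiv:2604.23591.
\bibitem{Ch} C. Chevalley, \emph{On the theory of local rings}, Ann. of Math. 44 (1943), 690--708.
\bibitem{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.
\bibitem{GI} T. S. Gustavsen and R. Ile, \emph{Deformations of rational surface singularities and reflexive modules with an application to flops}, Adv. Math. 340 (2018), 1108--1140.
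\bibitem{Ha1} N. Hara, \emph{F-blowups of F-regular surface singularities}, Proc. Amer. Math. Soc. 140 (2012), 2215--2226.
\bibitem{Ha2} N. Hara, \emph{Structure of the F-blowups of simple elliptic singularities}, J. Math. Sci. Univ. Tokyo 22 (2015), 193--218.
\bibitem{HS} N. Hara and T. Sawada, \emph{Splitting of Frobenius sandwiches}, RIMS K\^oky\^uroku Bessatsu B24 (2011), 121--141.
\bibitem{HSY} N. Hara, T. Sawada and T. Yasuda, \emph{F-blowups of normal surface singularities}, Algebra Number Theory 7 (2013), 733--763. Numbering as in arXiv:1108.1840.
\bibitem{Hi} H. Hironaka, \emph{On Nash blowing-up}, in: Arithmetic and geometry II, Progr. Math. 36, Birkh\"auser, 1983, 103--111.
\bibitem{HH} M. Hochster and C. Huneke, \emph{Tight closure and strong F-regularity}, M\'em. Soc. Math. France 38 (1989), 119--133.
\bibitem{Ku} E. Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. 91 (1969), 772--784.
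\bibitem{Li1} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969), 195--279.
\bibitem{Li2} J. Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. 107 (1978), 151--207.
\bibitem{Ro} A. Romano-Vel\'azquez, \emph{On the blow-up of a normal singularity at maximal Cohen--Macaulay modules}, arXiv:2004.05441.
\bibitem{Sp} M. Spivakovsky, \emph{Sandwiched singularities and desingularization of surfaces by normalized Nash transformations}, Ann. of Math. 131 (1990), 411--491.
\bibitem{Su} H. Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. 14 (1974), 1--28.
\bibitem{TY} Y. Toda and T. Yasuda, \emph{Noncommutative resolution, F-blowups and D-modules}, Adv. Math. 222 (2009), 318--330.
\bibitem{Vi} O. Villamayor U., \emph{On flattening of coherent sheaves and of projective morphisms}, J. Algebra 295 (2006), 119--140.
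\bibitem{Ya} T. Yasuda, \emph{Universal flattening of Frobenius}, Amer. J. Math. 134 (2012), 349--378. Numbering as in arXiv:0706.2700.
\end{thebibliography}
\end{document}
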